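\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Deck}{\mathcal{D}^e}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Od}{Od}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Edge reconstruction fails for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 05C65, 05C50, 11M36}
\keywords{Hypergraph, edge reconstruction conjecture, Ihara zeta function}

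\begin{abstract} \noindent
For every $r\geq 6$ we construct infinitely many pairs of non-isomorphic connected $r$-uniform hypergraphs with the same edge deck. Thus the extension of Harary's edge reconstruction conjecture to hypergraphs is false, whatever lower bound on the number of edges is imposed. For $r\geq 12$, not even the Ihara zeta function is edge-reconstructible.

In contrast, we show that the zeta function is edge-reconstructible for every uniform hypergraph with more edges than vertices, and for every graph with at least four edges. This removes the hypothesis on the average degree from a theorem of Cornelissen and Kool.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{hypergraph} $X=(V,E)$ is a finite set $V$ of vertices together with a set $E$ of subsets of $V$, called edges. We write $n=|V|$ and $m=|E|$. The hypergraph is \emph{$r$-uniform} if all edges have $r$ elements, and a \emph{graph} is a $2$-uniform hypergraph. The degree $d_v$ of a vertex $v$ is the number of edges containing it. For $e\in E$, the \emph{card} $X-e$ has vertex set $V$ and edge set $E\setminus\{e\}$. The \emph{edge deck} $\Deck(X)$ is the multiset of isomorphism types of the $m$ cards. We call $X$, or an invariant of $X$, \emph{edge-reconstructible} if it is determined by $\Deck(X)$.

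Harary's conjecture \cite{Harary} says that every graph with at least four edges is edge-reconstructible. The corresponding problem for hypergraphs goes back to Berge and Rado \cite{BR,Berge}. In its weakest form, it is the following assertion.
\begin{quote}
$(\mathrm{ER}_r)$\quad There is a number $m_0(r)$ such that every $r$-uniform hypergraph with at least $m_0(r)$ edges is edge-reconstructible.
\end{quote}
The threshold that we recall being attributed to Berge is $m_0(r)=2^r$, which is Harary's for $r=2$. Its value plays no role below.

Three earlier results frame the problem. (a) The counting method of Lov\'asz \cite{Lovasz} and M\"uller \cite{Muller} applies to uniform hypergraphs (see \cite{ACKR}), and reconstructs those with $2^{m-1}>n!$. (b) Berge and Rado \cite{BR} generalized Whitney's pair of a triangle and a star \cite{Whitney} to pairs with $m$ edges of size $2^{m-2}$. These have equal decks, but for fixed $r$ they have at most $2+\log_2 r$ edges. (c) Reconstruction from \emph{vertex}-deleted cards fails for tournaments (Stockmeyer \cite{Stockmeyer}) and for $3$-uniform hypergraphs (Kocay \cite{Kocay}), and Kocay's pairs even have different characteristic polynomials (Cooper and Okur \cite{CO}). As far as we know, $(\mathrm{ER}_r)$ had not been decided for any $r\geq 2$.

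One can also ask to reconstruct less than the whole hypergraph. The \emph{incidence graph} of $X$ is the bipartite graph on $V\sqcup E$ in which $v$ is joined to $e$ when $v\in e$. Following Storm \cite{Storm}, the \emph{zeta function} of $X$ is
\[ \zeta_X(u)=\prod_{\mathfrak p}\bigl(1-u^{\ell(\mathfrak p)/2}\bigr)^{-1}. \]
Here $\mathfrak p$ runs over the primitive closed walks in the incidence graph that have no backtracking and no tail, taken up to change of starting point, and $\ell(\mathfrak p)$ is the length of $\mathfrak p$. If $X$ is a graph, this is its Ihara zeta function. Cornelissen and Kool \cite{CK} proved that $\zeta_X$ is edge-reconstructible for graphs of average degree at least $4$.

Our results are as follows.

\begin{introtheorem}\label{main} \mbox{}
\begin{enumerate}
\item[\textup{(i)}] The assertion $(\mathrm{ER}_r)$ is false for every $r\geq 6$. More precisely, for every $L\geq 0$ there are two non-isomorphic connected $r$-uniform hypergraphs with $3L+8$ edges and maximum degree $4$ that have the same edge deck.
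\item[\textup{(ii)}] For every $r\geq 12$ and every even $m\geq 6$, there are two connected edge-transitive $r$-uniform hypergraphs with $m$ edges, and with all degrees between $2$ and $4$, that have the same edge deck and different zeta functions.
\item[\textup{(iii)}] For all $k\geq 1$, $r\geq (k+2)4^k$ and $L\geq 3$, there are $k+1$ connected $r$-uniform hypergraphs with $2kL$ edges that have the same edge deck and pairwise different zeta functions.
\item[\textup{(iv)}] The zeta function is edge-reconstructible for every $r$-uniform hypergraph with $r\geq 2$ and $m>n$, and for every graph with at least four edges.
\end{enumerate}
\end{introtheorem}

Here is the idea of the proofs. We encode a hypergraph by a polynomial with one variable for each edge, so that deleting an edge means setting its variable equal to $1$ (Section \ref{Sdeck}). For (i), we arrange the edges in a long chain of triples. Each triple is tied to the next by a permutation in $S_3$, using a link on six vertices that comes from the exceptional homomorphism $S_4\to S_3$ (Section \ref{Slink}). When an edge is deleted, its link determines the permutation only up to a transposition. We close the chain in such a way that the only invariant is the sign of the product of all the permutations. That sign then distinguishes two hypergraphs, but cannot be read from any card (Section \ref{Ssix}). Part (iv) is a degree count in Bass's determinant formula, in the spirit of Tutte \cite{Tutte} (Section \ref{Szeta}). For (ii) and (iii) we use cycles of pairs instead of a chain of triples, and detect the sign with the same determinant (Section \ref{Spairs}).

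Two ingredients are borrowed. A sign that can be moved anywhere by local relabellings is the device of Cai, F\"urer and Immerman \cite{CFI}. A gadget that admits only even permutations, combined with deletions that supply a transposition, appears in Ivanov's graphs with many common vertex-deleted cards \cite{Ivanov}. In those graphs, some deletions fail to hide the sign. The work here is to make \emph{every} edge hide it, including the edges that carry the sign and those of the gadget, while keeping the edges small.

We do not settle Harary's conjecture itself. Two \emph{open problems} remain after Theorem \ref{main}: (a) does $(\mathrm{ER}_r)$ hold for $r=2,3,4,5$? (b) is every uniform hypergraph with $m>n$ edge-reconstructible?

Part (i) does have a consequence for the graph case. The standard tools, namely Kelly's lemma \cite{Kelly} and the inclusion--exclusion identities of Lov\'asz, M\"uller and Nash-Williams (see \cite{Bondy}), are valid for every $r$. No argument with that property can prove Harary's conjecture, even for large connected graphs of maximum degree $4$. Also, the incidence graphs of our $6$-uniform examples are arbitrarily large connected bipartite graphs of maximum degree $6$ that are not determined by the vertex-deleted cards of one colour class.

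\section{A lemma on edge decks}\label{Sdeck}

\begin{notation}
Regard the edges of a hypergraph $X$ as commuting variables. The \emph{incidence polynomial} of $X$ is
\[ M_X=\sum_{v\in V}\ \prod_{e\ni v} e . \]
A \emph{term} of $M_X$ is one of these $n$ monomials, counted with multiplicity. Conversely, let $M$ be a polynomial with non-negative integer coefficients and of degree at most one in each variable. Take one vertex for each term, and let the edge $e$ consist of the terms that contain the variable $e$. If these sets are distinct, we obtain a hypergraph with incidence polynomial $M$.
\end{notation}

The following facts are immediate. The size of an edge is the number of terms that contain it, and the degree of a vertex is the degree of its term. Two hypergraphs are isomorphic if and only if their incidence polynomials differ by a bijective renaming of the variables; we then write $M\cong M'$. Finally,
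\[ M_{X-e}=M_X|_{e=1}. \]

\begin{notation}
For a list $z=(z_1,\dots,z_t)$ of $t\geq 2$ variables, let $\Ev(z)$ be the sum of all squarefree monomials of even degree in $z$, including $1$, and let $\Od(z)$ be the sum of those of odd degree. Each sum has $2^{t-1}$ terms, and each variable occurs in $2^{t-2}$ of them. Since $\Ev(z)-\Od(z)=\prod_i(1-z_i)$, we have
\begin{equation}\label{evod}
\Ev(z)|_{z_i=1}=\Od(z)|_{z_i=1}\qquad (i=1,\dots,t).
\end{equation}
\end{notation}

\begin{remark}
The polynomials $\Ev$ and $\Od$ are the examples of Berge and Rado. If $M\neq M'$ and $M|_{e=1}=M'|_{e=1}$ for all $e$, then $M-M'$ is a non-zero integer multiple of $\prod_e(1-e)$, so every edge has size at least $2^{m-2}$. Hence, in a large counterexample with small edges, the isomorphisms between the cards must permute the edges.
\end{remark}

The next lemma saves us from having to match the cards one by one.

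\begin{lemma}\label{avg}
Let $X,Y$ be hypergraphs, and let $(M_\omega)_{\omega\in\Omega}$ and $(M'_{\omega})_{\omega\in\Omega'}$ be finite non-empty families of polynomials in a common non-empty set $E$ of variables, with all $M_\omega\cong M_X$ and all $M'_\omega\cong M_Y$. Suppose that for each $e\in E$ there is a bijection $\varphi_e\colon\Omega\to\Omega'$ such that
\[ M_\omega|_{e=1}\cong M'_{\varphi_e(\omega)}|_{e=1}\qquad\text{for all }\omega\in\Omega. \]
Then $\Deck(X)=\Deck(Y)$.
\end{lemma}

\begin{proof}
As $(\omega,e)$ runs over $\Omega\times E$, the polynomials $M_\omega|_{e=1}$ give $|\Omega|$ copies of $\Deck(X)$. Likewise, $\Omega'\times E$ gives $|\Omega'|$ copies of $\Deck(Y)$. The bijection $(\omega,e)\mapsto(\varphi_e(\omega),e)$ preserves isomorphism types, and $|\Omega|=|\Omega'|$.
\end{proof}

\section{A link between two triples of edges}\label{Slink}

\begin{notation}
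Triples are indexed by $\Z/3=\{0,1,2\}$, and $S_3$ is the group of all permutations of this set. Permutations are composed from right to left. The even ones are the rotations $i\mapsto i+j$. We write $\tau_k$ for the transposition that fixes $k$. To \emph{rename a triple $x=(x_0,x_1,x_2)$ by $\rho\in S_3$} is to substitute $x_{\rho(i)}$ for $x_i$.
\end{notation}

\begin{definition}
For a triple $x$, put
\[ h_0(x)=x_0+x_1x_2,\qquad h_1(x)=x_1+x_0x_2,\qquad h_2(x)=x_2+x_0x_1 . \]
For a second triple $y$ and $\pi\in S_3$, the \emph{link} from $x$ to $y$ with twist $\pi$ is
\[ \Lambda_\pi(x,y)=\sum_{i\in\Z/3}h_{\pi(i)}(x)\,y_i . \]
\end{definition}

The link has six terms. Each $x_i$ occurs in three of them, and each $y_i$ in two.

\begin{lemma}\label{link}
Let $\pi,\rho,\sigma\in S_3$ and $k\in\Z/3$.
\begin{enumerate}
\item[\textup{(a)}] Renaming $x$ by $\rho$ and $y$ by $\sigma$ turns $\Lambda_\pi(x,y)$ into $\Lambda_{\rho\pi\sigma^{-1}}(x,y)$.
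\item[\textup{(b)}] If $x_k$ is set equal to $1$, then $\Lambda_\pi(x,y)=\Lambda_{\tau_k\pi}(x,y)$.
\item[\textup{(c)}] If the two entries $y_i$ with $i\neq k$ are set equal to each other, then $\Lambda_\pi(x,y)=\Lambda_{\pi\tau_k}(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Renaming $x$ by $\rho$ turns $h_i$ into $h_{\rho(i)}$. So the link becomes $\sum_i h_{\rho\pi(i)}(x)\,y_{\sigma(i)}$, which gives (a). For (b), let $\{i,j,k\}=\Z/3$. When $x_k=1$, we have
\[ h_i=x_i+x_jx_k=x_i+x_j=x_j+x_ix_k=h_j . \]
Part (c) is the case $\rho=\mathrm{id}$, $\sigma=\tau_k$ of (a).
\end{proof}

\begin{remark}
The polynomials $h_0,h_1,h_2$ correspond to the three ways of splitting the four symbols $1,x_0,x_1,x_2$ into two pairs. The group $S_4$ permutes these splittings through the homomorphism $S_4\to S_3$. Deleting the edge $x_k$ makes two of the four symbols equal. The transposition of these two symbols then acts trivially on the polynomials, although its image in $S_3$ is $\tau_k$. This explains (b).
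\end{remark}

\section{Non-reconstructible hypergraphs with edges of size six}\label{Ssix}

Fix $r\geq 6$ and $L\geq 0$.

\begin{definition}
We use $3L+8$ edges: $L+1$ triples $a^0,\dots,a^L$ (the superscripts are indices), one more triple $c$, and two edges $p,q$. Put
\[ a^{L+1}=(a^{L+1}_0,a^{L+1}_1,a^{L+1}_2)=(1,p,q), \]
where the first entry is the constant $1$. Define
\begin{align*}
C&=\sum_{i\in\Z/3}\bigl(c_i\,a^0_i+c_i\,a^0_i\,a^0_{i+1}\bigr),\\
P&=p\,\Ev(c)+q\,\Od(c)\\
 &=p\,(1+c_0c_1+c_0c_2+c_1c_2)+q\,(c_0+c_1+c_2+c_0c_1c_2),\\
R&=(r-6)\Bigl(p+q+\sum_i (c_i+a^0_i)\Bigr)+(r-5)\sum_{j=1}^L\sum_i a^j_i .
\end{align*}
For $\pi=(\pi_1,\dots,\pi_{L+1})\in S_3^{L+1}$, let
\begin{equation}\label{defM}
M_\pi=C+\sum_{j=1}^{L+1}\Lambda_{\pi_j}(a^{j-1},a^j)+P+R,
\end{equation}
and put $\sgn\pi=\sgn(\pi_1\cdots\pi_{L+1})$.
\end{definition}

The links form a chain from $a^0$ to $(1,p,q)$. The summand $C$ gives the first triple a cyclic orientation, with the help of the auxiliary triple $c$. The summand $P$ tells $p$ from $q$, but only as long as all three auxiliary edges are present. The summand $R$ just adds vertices of degree one.

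\begin{lemma}\label{basic}
Each $M_\pi$ is the incidence polynomial of a connected $r$-uniform hypergraph $X_\pi$. Its term $q\,c_0c_1c_2$ has degree $4$, and all its other terms have degree at most $3$.
\end{lemma}

\begin{proof}
All terms are squarefree, and the statement on degrees can be read off from the definition. The number of terms containing each variable is as follows.
\[
\begin{array}{l|cccc}
 & C & \text{links} & P & R\\ \hline
c_i & 2 & 0 & 4 & r-6\\
a^0_i & 3 & 3 & 0 & r-6\\
a^j_i\ \ (1\leq j\leq L) & 0 & 2+3 & 0 & r-5\\
p,\ q & 0 & 2 & 4 & r-6
\end{array}
\]
Each row sums to $r$.

The edges are distinct, because each is the only variable common to some terms. For $p$, take the term $p$. For $q$, take $qc_0$ and $qc_1$. For $c_i$, take $qc_i$ and $c_ia^0_i$. For $a^j_i$, take the terms of the link from $a^j$ to $a^{j+1}$ that come from the monomials $a^j_i$ and $a^j_ia^j_{i+1}$; they involve different entries of $a^{j+1}$.

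Finally, there are no isolated vertices. The edges $p$ and $q$ meet every $c_i$, each $a^0_i$ meets $c_i$, and for $1\leq j\leq L$ each edge of $a^j$ meets an edge of $a^{j-1}$. So $X_\pi$ is connected.
\end{proof}

\begin{proposition}\label{classes}
The hypergraphs $X_\pi$ and $X_{\pi'}$ are isomorphic if and only if $\sgn\pi=\sgn\pi'$.
\end{proposition}

\begin{proof}
Let $\rho_0$ be a rotation, let $\rho_1,\dots,\rho_L\in S_3$ be arbitrary, and put $\rho_{L+1}=\mathrm{id}$. Rename $c$ by $\rho_0$, and rename $a^j$ by $\rho_j$ for $0\leq j\leq L$. This fixes $C$, $P$ and $R$. By Lemma \ref{link}(a), it turns $M_\pi$ into $M_{\pi'}$, where
\begin{equation}\label{gauge}
\pi'_j=\rho_{j-1}\,\pi_j\,\rho_j^{-1}\qquad(1\leq j\leq L+1).
\end{equation}
Given $\pi$ and $\pi'$, these equations determine $\rho_L,\rho_{L-1},\dots,\rho_0$ in turn, starting from $\rho_{L+1}=\mathrm{id}$. Multiplying them gives
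\[ \pi'_1\cdots\pi'_{L+1}=\rho_0\,\pi_1\cdots\pi_{L+1}. \]
So $\rho_0$ is a rotation exactly when $\sgn\pi=\sgn\pi'$. This proves the ``if'' part. For the converse, it suffices to show that every renaming $\phi$ that turns $M_\pi$ into $M_{\pi'}$ is of the kind just described.

First we locate the edges. By Lemma \ref{basic}, $\phi$ preserves the set $\{q,c_0,c_1,c_2\}$. The quadratic terms in these four variables are $qc_0$, $qc_1$ and $qc_2$. So $\phi$ fixes $q$ and permutes the triple $c$, say by $\gamma$. The terms containing exactly two variables of $c$ are the terms $pc_ic_j$, so $\phi$ fixes $p$. The remaining variables that share a term with a variable of $c$ are those of $a^0$. For $1\leq j\leq L$, the variables outside $p,q,c,a^0,\dots,a^{j-1}$ that share a term with a variable of $a^{j-1}$ are those of $a^j$. By induction, $\phi$ renames each triple $a^j$ with $0\leq j\leq L$ by some $\rho_j\in S_3$.

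The terms that involve both $c$ and $a^0$ are those of $C$, so $\phi$ fixes $C$. Comparing the quadratic terms of $C$ gives $\gamma=\rho_0$. Comparing the cubic terms then gives $\rho_0(i+1)=\rho_0(i)+1$ for all $i$, so $\rho_0$ is a rotation.

Thus $\phi$ is of the required kind, and turns $M_\pi$ into $M_{\pi''}$, where $\pi''$ is given by the right hand side of (\ref{gauge}). It remains to note that the polynomial $M_\pi$ determines $\pi$, so that $\pi''=\pi'$. Indeed, for $j\leq L$, the quadratic terms with one variable from each of $a^{j-1}$ and $a^j$ are $a^{j-1}_{\pi_j(i)}a^j_i$. The quadratic terms with one variable from $a^L$ and one from $\{p,q\}$ are $a^L_{\pi_{L+1}(1)}p$ and $a^L_{\pi_{L+1}(2)}q$.
\end{proof}

\begin{theorem}[Theorem \ref{main}\textup{(i)}]
If $\sgn\pi=1$ and $\sgn\pi'=-1$, then $X_\pi$ and $X_{\pi'}$ are non-isomorphic and have the same edge deck.
\end{theorem}

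\begin{proof}
By Proposition \ref{classes}, the tuples of sign $1$ define one isomorphism type, and those of sign $-1$ define a different one. We apply Lemma \ref{avg} to these two families. For each edge $e$, the map $\varphi_e$ will multiply one entry of the tuple by a fixed transposition, so it will be a bijection between the two families. Recall that $\pi_j$ enters (\ref{defM}) only through the $j$-th link.

\emph{The edges $e=a^j_k$, for $0\leq j\leq L$.} Let $\varphi_e$ replace $\pi_{j+1}$ by $\tau_k\pi_{j+1}$. By Lemma \ref{link}(b), this does not change $M_\pi|_{e=1}$.

\emph{The edges $e=p$ and $e=q$.} Setting $p=1$ turns $a^{L+1}$ into $(1,1,q)$. Let $\varphi_p$ replace $\pi_{L+1}$ by $\pi_{L+1}\tau_2$. By Lemma \ref{link}(c), this does not change $M_\pi|_{p=1}$. Likewise, setting $q=1$ turns $a^{L+1}$ into $(1,p,1)$, and we let $\varphi_q$ replace $\pi_{L+1}$ by $\pi_{L+1}\tau_1$.

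\emph{The edges $e=c_k$.} By (\ref{evod}),
\[ P|_{c_k=1}=(p+q)(1+c_{k+1})(1+c_{k-1}) \]
is symmetric in $p$ and $q$. So are $C$, $R$ and the first $L$ links. By Lemma \ref{link}(a), interchanging $p$ and $q$ replaces the twist $\pi_{L+1}$ of the last link by $\pi_{L+1}\tau_0$. Let $\varphi_e$ make this replacement. Then interchanging $p$ and $q$ turns $M_\pi|_{e=1}$ into $M_{\varphi_e(\pi)}|_{e=1}$.

These are all the edges, so the decks are equal.
\end{proof}

For $r=6$, the examples have $3L+8$ edges and $9L+20$ vertices. If $R$ is left out, the proof is unchanged, and all but eight edges have size $5$.

\begin{remark}
Links alone come close to refuting $(\mathrm{ER}_5)$. Arrange $L\geq 3$ triples in a cycle, and consider the $5$-uniform hypergraphs given by $\sum_{j\in\Z/L}\Lambda_{\pi_j}(a^{j-1},a^j)$. By Lemma \ref{link}(a), the isomorphism type depends only on the conjugacy class of $\pi_1\cdots\pi_L$. Write $Y_1,Y_2,Y_3$ for the types in which this product has order $1,2,3$. The count in the proof of Lemma \ref{avg} gives the identity of multisets
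\[ \Deck(Y_1)+2\,\Deck(Y_3)=3\,\Deck(Y_2). \]
The purpose of the eight edges of size $6$ is to merge the two even classes into one.
\end{remark}

\begin{question}
What is the least $r\geq 2$ for which $(\mathrm{ER}_r)$ fails?
\end{question}

\section{Reconstruction of the zeta function}\label{Szeta}

Bass's formula \cite{Bass} states that the Ihara zeta function of a finite graph $B$, with adjacency matrix $A_B$ and diagonal degree matrix $D_B$, satisfies
\[ \zeta_B(t)^{-1}=(1-t^2)^{|E(B)|-|V(B)|}\det\bigl(1-tA_B+t^2(D_B-1)\bigr). \]
Here and below, a scalar stands for that multiple of the identity matrix.

\begin{notation}
Let $X$ be $r$-uniform. Let $N$ be its $n\times m$ incidence matrix, and let $D$ be the diagonal matrix of its vertex degrees. Put
\[ g=1+(r-1)u,\qquad w(d)=\frac{1}{1+(d-1)u}. \]
Let $K_X$ be the $m\times m$ matrix with entries $(K_X)_{e,f}=\sum_{v\in e\cap f}w(d_v)$.
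\end{notation}

Applying Bass's formula to the incidence graph, with $t=\sqrt u$, gives (compare \cite{Storm})
\[ \zeta_X(u)^{-1}=(1-u)^{(r-1)m-n}\det\begin{pmatrix}1+u(D-1)&-\sqrt u\,N\\ -\sqrt u\,N^{\intercal}&g\end{pmatrix}. \]
Taking the Schur complement of each of the two diagonal blocks, we find
\begin{align}
\zeta_X(u)^{-1}&=(1-u)^{(r-1)m-n}\,g^m\,\det\Bigl(1-u+uD-\frac ug\,NN^{\intercal}\Bigr)\label{vertexside}\\
&=(1-u)^{(r-1)m-n}\prod_{v\in V}\bigl(1+(d_v-1)u\bigr)\cdot\det(g-uK_X).\label{edgeside}
\end{align}
The first determinant has size $n$, and gives our positive result. The second has size $m$, and is used in the next section.

The following is a standard form of Kelly's lemma.

\begin{lemma}\label{kelly}
Let $f$ be an isomorphism invariant of hypergraphs with values in a $\Q$-vector space. Then, for $m\geq 1$, the difference
\[ f(X)-\sum_{F\subseteq E}(-1)^{m-|F|}f(V,F) \]
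is determined by $\Deck(X)$.
\end{lemma}

\begin{proof}
The difference is a signed sum of the quantities $S_j=\sum_{|F|=j}f(V,F)$ with $j<m$. A set of $j$ edges is contained in exactly $m-j$ cards. So $(m-j)S_j$ is the sum, over all cards, of the corresponding quantity for the card.
\end{proof}

\begin{theorem}[Theorem \ref{main}\textup{(iv)}]
The zeta function is edge-reconstructible for every $r$-uniform hypergraph with $r\geq 2$ and $m>n$, and for every graph with at least four edges.
\end{theorem}

\begin{proof}
Let $Y$ have the same deck as $X$. In both cases $m\geq 2$, so $Y$ is also $r$-uniform, with $n$ vertices and $m$ edges.

Suppose that $m>n$. Let $f(X)$ be the determinant in (\ref{vertexside}). The matrices $D$ and $NN^{\intercal}$ are sums of one contribution from each edge. Hence there are $n\times n$ matrices $Q_e$ such that
\[ f(V,F)=\det\Bigl(1-u+\sum_{e\in E}t_eQ_e\Bigr), \]
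where $t_e=1$ for $e\in F$ and $t_e=0$ otherwise. As a polynomial in the $m$ variables $t_e$, this determinant has degree at most $n<m$. So every monomial omits some $t_e$, and the alternating sum in Lemma \ref{kelly} vanishes. The same holds for $Y$. Therefore $f(X)=f(Y)$, and $\zeta_X=\zeta_Y$ by (\ref{vertexside}).

Now let $X$ be a graph with $m\geq 4$. The degree sequence of such a graph is edge-reconstructible (\cite{Bondy}, Corollary 6.14), so $X$ and $Y$ have the same degrees.

If $X$ has a vertex of degree one, let $e$ be the edge at that vertex. No closed walk without backtracking and tail uses $e$, so $\zeta_{(V,F)}=\zeta_{(V,F\setminus\{e\})}$ for every $F\subseteq E$. The alternating sum in Lemma \ref{kelly} therefore vanishes for $f=\zeta$. The same holds for $Y$, so $\zeta_X=\zeta_Y$.

Otherwise, remove the isolated vertices from $X$ and $Y$. They are equal in number, so the decks remain equal, and the zeta functions do not change. All degrees are now at least two, so $m\geq n$. The case $m>n$ was treated above. If $m=n$, both graphs are $2$-regular. Each of them is then obtained from any of its cards by joining the two vertices of degree one, so $X\cong Y$.
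\end{proof}

\section{Equal decks with different zeta functions}\label{Spairs}

Fix $k\geq 1$, $L\geq 3$ and $r\geq(k+2)4^k$.

\begin{definition}
We use $2kL$ edges $x_{s,i},x'_{s,i}$, where $1\leq s\leq k$ and $i\in\Z/L$. Let $z_i$ be the list of the $2k$ edges with second index $i$; we call it the $i$-th \emph{column}. Put
\[ S_{s,i}=x_{s,i}x_{s,i+1}+x'_{s,i}x'_{s,i+1},\qquad T_{s,i}=x_{s,i}x'_{s,i+1}+x'_{s,i}x_{s,i+1}, \]
and
\begin{align*}
\Gamma^{+1}_{s,i}&=S_{s,i}\Ev(z_{i+2})+T_{s,i}\Od(z_{i+2}),\\
\Gamma^{-1}_{s,i}&=T_{s,i}\Ev(z_{i+2})+S_{s,i}\Od(z_{i+2}).
\end{align*}
For a family of signs $\varepsilon=(\varepsilon_{s,i})$, let
\[ W_\varepsilon=\sum_{s,i}\Gamma^{\varepsilon_{s,i}}_{s,i}+\bigl(r-(k+2)4^k\bigr)\sum_{s,i}x_{s,i}x'_{s,i}, \]
and put $\eta_s(\varepsilon)=\prod_i\varepsilon_{s,i}$ and $\eta=(\eta_1,\dots,\eta_k)$.
\end{definition}

\begin{lemma}\label{basic2}
Each $W_\varepsilon$ is the incidence polynomial of a connected $r$-uniform hypergraph $Z_\varepsilon$. Its degrees lie between $2$ and $2k+2$, and its degree sequence does not depend on $\varepsilon$.
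\end{lemma}

\begin{proof}
The columns $i,i+1,i+2$ are distinct, so all terms are squarefree. The statements on degrees follow from the definition. An edge of the pair $x_{s,i},x'_{s,i}$ occurs in $4^k$ terms of each of $\Gamma^{\pm1}_{s,i}$ and $\Gamma^{\pm1}_{s,i-1}$. It also occurs in $4^k$ terms of each of the $k$ polynomials $\Gamma^{\pm1}_{s',i-2}$. So its size is $r$.

Each edge forms a quadratic term with an edge of the next column, and another with an edge of the previous column. It is the only variable common to these two terms, so the edges are distinct. These terms also join consecutive columns, and all edges of a column have a common vertex. So $Z_\varepsilon$ is connected.
\end{proof}

\begin{proposition}\label{samedeck}
The isomorphism type of $Z_\varepsilon$ depends only on $\eta(\varepsilon)$, and all the $Z_\varepsilon$ have the same edge deck. If $k=1$, they are edge-transitive.
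\end{proposition}

\begin{proof}
Let $\sigma_{s,i}$ be the renaming that interchanges $x_{s,i}$ and $x'_{s,i}$. It fixes $\Ev$ and $\Od$ of every column, and interchanges $S$ and $T$ at the two positions $(s,i-1)$ and $(s,i)$. So it reverses the two signs $\varepsilon_{s,i-1}$ and $\varepsilon_{s,i}$. Any two families of signs with the same $\eta$ differ by a sequence of such moves. This proves the first statement.

Let $e$ lie in column $i+2$. By (\ref{evod}), $W_\varepsilon|_{e=1}$ does not depend on $\varepsilon_{1,i},\dots,\varepsilon_{k,i}$. Given $\eta,\eta'\in\{\pm1\}^k$, let $\varphi_e$ multiply each $\varepsilon_{s,i}$ by $\eta_s\eta'_s$. This is a bijection from the families with invariant $\eta$ to those with invariant $\eta'$, so Lemma \ref{avg} shows that the decks are equal.

Let $k=1$. The shift $i\mapsto i+1$ does not change $\eta$. Composing it with suitable $\sigma_{1,i}$ gives an automorphism that shifts the columns. The product of all the $\sigma_{1,i}$ reverses each sign twice, so it is an automorphism that interchanges the two edges of each column. Together, these act transitively on the edges.
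\end{proof}

\begin{theorem}[Theorem \ref{main}\textup{(ii), (iii)}]
For $0\leq t\leq k$, choose $\varepsilon$ such that exactly $t$ of the signs $\eta_s(\varepsilon)$ equal $-1$. The resulting $k+1$ hypergraphs $Z_\varepsilon$ have the same edge deck and pairwise different zeta functions.
\end{theorem}

\begin{proof}
The decks are equal by Proposition \ref{samedeck}. By (\ref{edgeside}) and Lemma \ref{basic2}, it suffices to show that the determinants $\det(g-uK_\varepsilon)$ are different, where $K_\varepsilon=K_{Z_\varepsilon}$. We regard $K_\varepsilon$ as an operator on the $\Q(u)$-vector space with the edges as basis. Let $\delta_{s,i}$ be the vector $x_{s,i}-x'_{s,i}$ in this space.

We first determine how $K_\varepsilon$ depends on the signs. The entry of $K_\varepsilon$ at $(e,f)$ is the sum of the weights $w(d)$ over all terms that contain $e$ and $f$, where $d$ is the degree of the term. We have
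\begin{equation}\label{diff}
\Gamma^{+1}_{s,i}-\Gamma^{-1}_{s,i}=(x_{s,i}-x'_{s,i})(x_{s,i+1}-x'_{s,i+1})\prod_{z\in z_{i+2}}(1-z).
\end{equation}
Consider the signed sum of the weights of the monomials in (\ref{diff}) that contain $e$ and $f$. If neither $e$ nor $f$ lies in $\{x_{s,i},x'_{s,i}\}$, these monomials cancel in pairs under $\sigma_{s,i}$. The same holds for $i+1$. If one of $e,f$ lies in each of the two pairs, the sum is $\theta$ when both or neither are primed, and $-\theta$ otherwise, where
\[ \theta=\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}\frac{1}{1+(j+1)u}. \]
This rational function is regular at $u=0$. It is non-zero, since it has a pole at $u=-1$. Writing $\bar K$ for the average of $K_\varepsilon$ over all $\varepsilon$, we obtain
\begin{equation}\label{Keps}
K_\varepsilon=\bar K+\frac\theta2\sum_{s,i}\varepsilon_{s,i}\bigl(\delta_{s,i}\delta_{s,i+1}^{\intercal}+\delta_{s,i+1}\delta_{s,i}^{\intercal}\bigr).
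\end{equation}

The renamings $\sigma_{s,i}$, the shift of $i$, and the permutations of $s$ all permute the polynomials $W_\varepsilon$. So they commute with $\bar K$. The $(-1)$-eigenspace of $\sigma_{s,i}$ is spanned by $\delta_{s,i}$. Hence $\bar K\delta_{s,i}=\kappa\,\delta_{s,i}$, with $\kappa$ independent of $s$ and $i$. The span of the vectors $x_{s,i}+x'_{s,i}$ is also invariant under $\bar K$, since it is the fixed space of the product of all the $\sigma_{s,i}$. On this span $K_\varepsilon=\bar K$, by (\ref{Keps}). It therefore contributes to $\det(g-uK_\varepsilon)$ a factor $\Phi$ that does not depend on $\varepsilon$.

On the complementary span of the $\delta_{s,i}$, Equation (\ref{Keps}) gives
\[ (g-uK_\varepsilon)\,\delta_{s,i}=(g-u\kappa)\,\delta_{s,i}-u\theta\,\bigl(\varepsilon_{s,i}\delta_{s,i+1}+\varepsilon_{s,i-1}\delta_{s,i-1}\bigr). \]
For each $s$, this is a cyclic tridiagonal matrix of size $L\geq 3$. In the expansion of its determinant, the two permutations that go round the cycle contribute $-(u\theta)^L\eta_s$ each. Every other contributing permutation is a product of disjoint adjacent transpositions, and involves the signs only through their squares. So the determinant is $\Delta-2(u\theta)^L\eta_s$, with $\Delta$ independent of $s$ and $\varepsilon$. Altogether,
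\[ \det(g-uK_\varepsilon)=\Phi\cdot\bigl(\Delta-2(u\theta)^L\bigr)^{k}\left(\frac{\Delta+2(u\theta)^L}{\Delta-2(u\theta)^L}\right)^{t}. \]
At $u=0$, the matrix $g-uK_\varepsilon$ is the identity, so $\Phi$ and $\Delta$ take the value $1$ there. The last fraction thus equals $1$ at $u=0$, but is not identically $1$, since $\theta\neq0$. Hence its powers are pairwise different.

This proves (iii). Part (ii) is the case $k=1$, $m=2L$, combined with Lemma \ref{basic2} and Proposition \ref{samedeck}.
\end{proof}

For $r=12$ and $k=1$, the examples have $m=n/4$. So the condition $m>n$ in Theorem \ref{main}(iv) cannot be weakened to $m\geq n/4$.

\begin{question}
Is the conclusion of Theorem \ref{main}(i) possible with $m>n$, for some $r$?
\end{question}

\end{document}
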